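\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rema}[thrm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fl}{\mathscr{F}}
\newcommand{\tensor}{\otimes}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hilb}{Hilb}
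\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ch}{ch}

\title[Quantum homogeneous spaces of finite covolume]{Quantum homogeneous spaces of finite covolume via Tits buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a unitary module category of finite covolume over the Drinfeld--Jimbo deformation of every simply laced simple Lie algebra, including $E_6$, $E_7$ and $E_8$, whenever $q^2=p$ is a prime power. Its simple objects are the lattice points of the cone over the Tits building of the Chevalley group over $\F_p$. The spectral multiplicities of the corresponding ergodic action are Lusztig's analogues of the zero weight multiplicities, evaluated at $p$. They attain the quantum dimension bound up to a constant. We obtain the category by gluing copies of the standard quantum flag manifold along Levi subalgebras of rank at most three, so that no presentation of the representation category is needed outside type $A$.
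\end{abstract}

\maketitle

\section{Introduction}

A homogeneous space of a compact quantum group is an ergodic action on a unital C*-algebra. By Tannaka--Krein duality (\cite{DY1,Ne}), it amounts to a connected semisimple module C*-category over the representation category, together with a simple object. For the $q$-deformation $K_q$ of a simply connected compact simple Lie group, a basic problem is to find out which module categories exist.

The main source of examples is Poisson geometry. The quantum spheres of Podle\'s (\cite{Po}) have been generalized to quantum flag manifolds and semisimple coadjoint orbits by Donin (\cite{Don}), De Commer (\cite{DC}) and others. Hoshino (\cite{Ho1}) assembled the formal quantizations of these orbits into one family, parametrized by a subscheme of the toric variety of the root system. Its member at one of the torus fixed points is the standard quantum flag manifold, that is, the module category $\Rep T$ of the maximal torus. His comparison theorem says that along the adjacent boundary strata the family is induced from Levi subalgebras. In type $A$ he later proved that the non-formal version of the family contains every module category with the fusion rules of a Levi subgroup (\cite{Ho2}).

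All of these examples have classical spectral multiplicities. General theory allows much more, since Boca's upper bound for the multiplicity of $V$ is the quantum dimension $\dim_qV$ (\cite{Bo}). For $SU_q(2)$ there are indeed many actions of this size, found by Bichon--De Rijdt--Vaes (\cite{BDV}) and classified in terms of weighted graphs by De Commer--Yamashita (\cite{DY2}). We are interested in module categories of \emph{finite covolume}. By this we mean that the fusion matrices have a positive square summable eigenvector with eigenvalues $\dim_qV$. The model for this condition is a lattice $\Gamma$ acting on an affine building, where the eigenvector of the Hecke operators is $x\mapsto\abs{\Gamma_x}^{-1/2}$. Kitamura (\cite{Ki}) proved that complex semisimple quantum groups have no lattices among their closed quantum subgroups, and module categories of finite covolume are a natural substitute. They cannot be induced from a proper Levi subalgebra (Lemma \ref{lemm:covolume}). In rank at least two, the only earlier example of this kind that we know is Jaeger's Higman--Sims model, which Kuperberg interpreted in type $B_2$ at one value of $q$ (\cite{Ja,Ku}).

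Buildings have been used to construct module categories before. Fontaine--Kamnitzer--Kuperberg (\cite{FKK}) relate webs at $q=1$ to Euler characteristics of configuration spaces in affine buildings. Jones (\cite{Jo}) and McGovern (\cite{Mc}) let webs of type $A$ act on locally finite affine buildings. Their coefficients lie in a field of positive characteristic in which the order of the building equals $1$. McGovern points out that the relations fail in characteristic zero, and that outside type $A$ it is not clear which presentation one should use.

\subsection*{Contents of this paper}
Let $\g$ be any simply laced simple Lie algebra and let $q^2=p$ be a prime power. Our main result is the construction of a connected unitary $\Rep K_q$-module category of finite covolume (Theorem \ref{thrm:main}). Its simple objects are the lattice points of the cone over the Tits building of $G(\F_p)$. Each chamber of the building contributes one end, in which the category agrees with the standard quantum flag manifold. At the apex $o$ of the cone we have
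\[
\dim\Hom(o,V_\lambda\tensor o)=m_\lambda(p),
\]
where $m_\lambda$ is Lusztig's analogue of the zero weight multiplicity of the irreducible module $V_\lambda$ (Theorem \ref{thrm:mult}). For the quantum full flag manifolds the corresponding number is $m_\lambda(1)$. It follows that Boca's bound is attained up to a constant on the root lattice (Corollary \ref{coro:action}). We do not treat the types which are not simply laced.

In Section \ref{sect:typeA} we construct the categories for Levi subalgebras of type $A$, by counting filtrations over $\F_p$. This part uses Iwahori's realization of the Hecke algebra (\cite{Iw}), in the spirit of Beilinson--Lusztig--MacPherson (\cite{BLM}).

In Section \ref{sect:eis} we compare the categories of two nested Levi subalgebras. They agree far from the additional walls. We prove that this agreement extends uniquely to a unitary module functor, which we call an Eisenstein functor.

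In Section \ref{sect:glue} we take the colimit along these functors over all Levi subalgebras of rank at most three. The action of $\Rep K_q$ on the colimit is automatic, and the point is to prove that the colimit does not collapse. The argument is modelled on the diamond lemma (\cite{Be}) and on the reduction to rank three in the construction of buildings by Ronan--Tits (\cite{RT}).

Finally, in Section \ref{sect:mult} we compute the spectral multiplicities and show that the finite group $G(\F_p)$ acts on the resulting quantum homogeneous space.

\section{Preliminaries}

Throughout, $\g$ is a simply laced complex simple Lie algebra. We write $R$, $R^+$ and $\Delta$ for its roots, positive roots and simple roots, with $(\alpha,\alpha)=2$ for $\alpha\in R$. The Weyl group is $W$, the weight and root lattices are $P$ and $Q$, and the set of dominant weights is $P^+$. The fundamental weights are $\varpi_\alpha$ for $\alpha\in\Delta$, and $\rho$ is their sum.

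A subset $S\subset\Delta$ determines $R_S$, $Q_S$ and $W_S$ as usual. A weight $\lambda$ is \emph{$S$-dominant} if $(\lambda,\alpha)\ge0$ for $\alpha\in S$, and we put $S_\lambda=\{\alpha\in S\mid(\lambda,\alpha)=0\}$. We say that $S$ is \emph{of type $A$} if all components of its Dynkin diagram are. Every $S$ with $\abs S\le3$ is of type $A$.

We fix a prime power $p$ and set $q=\sqrt p$. Since $K_q\cong K_{1/q}$, the results also hold for $q=1/\sqrt p$.

\subsection{Representation categories}
We use the conventions of \cite{VY,Ho1} for $U_q(\g)$. The coproduct and the involution are given by
\[
E_\alpha\mapsto E_\alpha\tensor K_\alpha+1\tensor E_\alpha,\qquad
F_\alpha\mapsto F_\alpha\tensor1+K_\alpha^{-1}\tensor F_\alpha,\qquad
E_\alpha^*=K_\alpha F_\alpha,
\]
and the elements $K_\lambda$ for $\lambda\in P$ are group-like and self-adjoint. The Levi subalgebra of $S$ is generated by all $K_\lambda$ and by $E_\alpha,F_\alpha$ for $\alpha\in S$. Let $\cC_S$ be the C*-tensor category of its finite dimensional unitary modules with weights in $P$. Thus $\cC:=\cC_\Delta=\Rep K_q$ and $\cC_\emptyset=\Rep T$. For $S\subset S'$, every $\cC_S$-module category is a $\cC_{S'}$-module category by restriction.

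The character $\ch$ identifies $K_0(\cC_S)$ with $\Z[P]^{W_S}$. Writing $V[\nu]$ for a weight space, we have a ring homomorphism
\[
d(V)=\sum_\nu p^{-(\rho,\nu)}\dim V[\nu].
\]
For $V\in\cC$ this is $\dim_qV$.

We call $V\in\cC_S$ \emph{minuscule} if $\abs{(\nu,\beta)}\le1$ for all weights $\nu$ of $V$ and all $\beta\in R_S$. We allow $V$ to be reducible, so this property is preserved by restriction. If $S$ is of type $A$, the minuscule modules generate the ring $K_0(\cC_S)$, and every irreducible module embeds in a tensor product of minuscule modules.

\subsection{Module categories of finite covolume}
Module categories are semisimple C*-categories with finite dimensional morphism spaces and unitary constraints. We suppress the constraints from the notation. A \emph{module functor} is a linear functor $I$ with natural isomorphisms
\[
\varphi_{V,X}\colon I(V\tensor X)\longrightarrow V\tensor I(X),\qquad
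\varphi_{V\tensor V',X}=(1\tensor\varphi_{V',X})\varphi_{V,V'\tensor X}.
\]
It is \emph{unitary} if $I$ is a $*$-functor and all $\varphi_{V,X}$ are unitary. For a set $\Omega$, let $\Hilb(\Omega)$ be the category of finite dimensional $\Omega$-graded Hilbert spaces. We identify its simple objects with the points of $\Omega$.

\begin{defn}
A $\cC$-module category $\cM$ has \emph{finite covolume} if there is an additive function $d$ on its objects, positive on simple objects, such that
\[
d(V\tensor X)=\dim_q(V)\,d(X),\qquad\sum_{X\in\Irr\cM}d(X)^2<\infty.
\]
\end{defn}

\begin{lemm}\label{lemm:covolume}
Let $\cM\neq0$ have finite covolume.
\begin{enumerate}
\item The traces on the algebras $\End(X)$ defined by $d$ are compatible with the partial quantum traces $\End(V\tensor X)\to\End(X)$.
\item $\cM$ is not the restriction of a $\cC_S$-module category with $S\ne\Delta$.
\end{enumerate}
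\end{lemm}
\begin{proof}
We use the edge weights of \cite{DY2}. Suppose that $\cC_S$ acts on $\cM$, where $S=\Delta$ is allowed. Let $V\in\cC_S$ have intrinsic dimension $D$, and let $r\colon\C\to\bar V\tensor V$ belong to a standard solution of the conjugate equations. For simple $X,Y$, choose an orthonormal basis $(T_j)$ of $\Hom(Y,V\tensor X)$ such that the morphisms $(1\tensor T_j^*)(r\tensor1)$ are orthogonal. Let $w_j$ be their squared norms. Then $\sum_{Y,j}w_j=\|r\|^2=D$ for each $X$. The same identity for $\bar V$ gives $\sum_{X,j}w_j^{-1}=D$ for each $Y$.

(i) For $S=\Delta$ these identities give
\[
\sum_{X,Y,j}\bigl(d(X)w_j^{1/2}-d(Y)w_j^{-1/2}\bigr)^2=(D+D-2D)\sum_Xd(X)^2=0.
\]
Hence $w_j=d(Y)/d(X)$. This is the assertion, because the partial trace of $T_iT_j^*$ is $\delta_{ij}w_j$.

(ii) By the two identities and the Cauchy--Schwarz inequality, the fusion matrix of $V$ has norm at most $D$ on $\ell^2(\Irr\cM)$. So $\dim_qV\le D$ for $V\in\cC$. Take the adjoint module, which is self-dual, and let $\rho_S$ be the half sum of the positive roots of $R_S$. An irreducible summand $U\in\cC_S$ contributes to $\dim_qV$ its intrinsic dimension times $p^{-s}$, where $s=(\rho-\rho_S,\nu)$ for any weight $\nu$ of $U$. Duality changes the sign of $s$, and $s\ne0$ for $\nu\in\Delta\setminus S$. Therefore $\dim_qV>D$ unless $S=\Delta$.
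\end{proof}

\subsection{The building and its cones}\label{subsec:cones}
Let $G$ be the split simply connected group over $\F_p$ with root system $R$. Its set of \emph{chambers} is $\Fl=G(\F_p)/B(\F_p)$. An \emph{$S$-residue} is a fibre of the projection from $\Fl$ to $G(\F_p)/P_S(\F_p)$, where $P_S$ is the standard parabolic subgroup. An $\{\alpha\}$-residue is called an \emph{$\alpha$-panel}. If $S$ is of type $A$, an $S$-residue is a product of sets of full flags in spaces $\F_p^N$.

Let $\ell(c)$ be the dimension of the Bruhat cell containing $c$. We call $\alpha\in\Delta$ a \emph{descent} of $c$ if the $\alpha$-panel of $c$ contains a chamber with smaller $\ell$. By the Bruhat decomposition, each $S$-residue contains exactly one chamber with no descent in $S$.

\begin{defn}
The \emph{cone} $\Omega_S$ is the set of pairs $(c,\lambda)\in\Fl\times P$ with $\lambda$ $S$-dominant, where $(c,\lambda)$ and $(c',\lambda)$ are identified if $c$ and $c'$ lie in the same $S_\lambda$-residue. We write $x=[c,\lambda]_S$ for the class of $(c,\lambda)$, and $\lambda(x)=\lambda$. The \emph{sector} of $c$ is the set of all $[c,\lambda]_S$. We put $\cM_S=\Hilb(\Omega_S)$.
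\end{defn}

For $\mathfrak{sl}_2$ the cone $\Omega_\Delta$ consists of $p+1$ half-lines with a common origin. In general it is familiar from the reduction theory of $G(\F_p[t])$ (\cite{So}), but we shall not use this.

\section{Cones of type \texorpdfstring{$A$}{A}}\label{sect:typeA}

Let $V\in\cC_S$ be minuscule and let $x,y\in\Omega_S$. We put $V_{yx}=V[\lambda(y)-\lambda(x)]$ if $x$ and $y$ lie in a common sector, and $V_{yx}=0$ otherwise. A morphism $f\colon U\to V'\tensor V$ is called \emph{elementary} if $U$, $V$ and $V'$ are minuscule.

\begin{prop}\label{prop:typeA}
Let $S$ be of type $A$.
\begin{enumerate}
\item The elementary morphisms and their adjoints generate all morphisms between tensor products of minuscule modules, under composition, tensor product and linear combination.
\item There is a $\cC_S$-module structure on $\cM_S$ such that
\[
V\tensor x=\bigoplus_yV_{yx}\tensor y
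\]
for minuscule $V$, and such that the following holds for every elementary $f\colon U\to V'\tensor V$. The component $U_{zx}\to V'_{zy}\tensor V_{yx}$ of $f\tensor1_x$ is the corresponding weight component of $f$ whenever both spaces are nonzero.
\end{enumerate}
\end{prop}

For $S=\emptyset$ this is the direct sum of $\abs\Fl$ copies of $\Rep T$. For $\mathfrak{sl}_2$ it is the module category attached in \cite{DY2} to the star with $p+1$ infinite rays. We prove the proposition after two lemmas on $U_q(\mathfrak{sl}_N)$.

\subsection{A presentation}
Let $V$ be the vector representation of $U_q(\mathfrak{sl}_N)$, with its usual orthonormal basis $v_1,\dots,v_N$ of weights $\varepsilon_1,\dots,\varepsilon_N$. The submodule $\Lambda^m\subset V^{\tensor m}$ has a basis indexed by the subsets $J\subset\{1,\dots,N\}$ with $m$ elements:
\[
\omega_J=\sum(-q)^{\inv(i)}v_{i_m}\tensor\dots\tensor v_{i_1},\qquad
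\inv(i)=\#\{a<b\mid i_a>i_b\}.
\]
The sum is over the orderings $i=(i_1,\dots,i_m)$ of $J$. We have $\|\omega_J\|^2=n_m$, where $n_m$ is the number of full flags in $\F_p^m$.

The Hecke algebra $H_n$ is generated by self-adjoint elements $e_1,\dots,e_{n-1}$ with the relations $e_ae_b=e_be_a$ for $\abs{a-b}>1$ and
\begin{equation}\label{eq:hecke}
e_a^2=(q+q^{-1})e_a,\qquad e_ae_{a+1}e_a-e_a=e_{a+1}e_ae_{a+1}-e_{a+1}.
\end{equation}
Let $A_n\in H_n$ be the central idempotent of the character $e_a\mapsto q+q^{-1}$. The operator $e=q^{-1}\sum_{\abs J=2}\omega_J\omega_J^*$ defines a homomorphism $H_n\to\End(V^{\tensor n})$. By Schur--Weyl duality (\cite{Ji}), it is surjective, and for $n>N$ its kernel is generated by $A_{N+1}$. The invariant unit vector $\eta=n_N^{-1/2}\omega_{\{1,\dots,N\}}$ satisfies
\begin{equation}\label{eq:det}
\begin{gathered}
\eta^*\eta=1,\qquad\eta\eta^*=A_N,\qquad A_{N+1}=0,\\
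(1\tensor\eta^*)(\eta\tensor1)=(-q)^{N-1}n_{N-1}/n_N.
\end{gathered}
\end{equation}

The following presentation is known. We include a proof for this precise form.

\begin{lemm}[cf.\ \cite{KW,Pi}]\label{lemm:presentation}
The full subcategory of tensor powers of $V$ is the linear monoidal $*$-category generated by $e=e^*$ and $\eta$ with the relations \eqref{eq:hecke} and \eqref{eq:det}.
\end{lemm}
\begin{proof}
We work in the category given by the presentation. For $n=k+mN$ with $m\ge0$, let $j_{n,k}=\eta^{\tensor m}\tensor1\colon V^{\tensor k}\to V^{\tensor n}$, which is an isometry. Consider the morphisms $f\colon V^{\tensor k}\to V^{\tensor l}$ for which $j_{n,l}fj_{n,k}^*$ comes from $H_n$ for all large $n\equiv k\bmod N$. They are closed under composition, linear combination and adjoints, and they include $e_a$ and $\eta\tensor1$. By \eqref{eq:det}, $1_V\tensor\eta$ is a multiple of $(1_V\tensor A_N)(\eta\tensor1_V)$. So they include $1\tensor\eta\tensor1$, and hence all morphisms. Schur--Weyl duality now shows that the functor to $U_q(\mathfrak{sl}_N)$-modules is faithful. It is full because every intertwiner $f$ equals $j_{n,l}^*(j_{n,l}fj_{n,k}^*)j_{n,k}$.
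\end{proof}

\subsection{Paths of filtrations}
A \emph{filtration} is a decreasing sequence $x=(x^k)_{k\in\Z}$ of subspaces of $\F_p^N$ which is $0$ for $k\gg0$ and $\F_p^N$ for $k\ll0$. Its type $\lambda(x)=(\lambda_1\ge\dots\ge\lambda_N)$ is defined by $\dim x^k=\#\{i\mid\lambda_i\ge k\}$. The cone $\Omega$ for $\mathfrak{sl}_N$ is the set of filtrations modulo shifts of $k$. Here $[c,\lambda]$ is the filtration of type $\lambda$ by members of the flag $c$.

We regard $x$ as the graded $\F_p[t]$-module $\bigoplus_kx^k$, where $t$ is the inclusion $x^k\to x^{k-1}$. A \emph{path} $\gamma$ from $x$ to $z$ is a chain of filtrations $x=y_0\subset\dots\subset y_m=z$ with one-dimensional quotients. Equivalently, it is a graded composition series of $Z=z/x$. Let $k_a$ be the degree of $y_a/y_{a-1}$, and define $i_a$ by $\lambda(y_a)-\lambda(y_{a-1})=\varepsilon_{i_a}$. Thus $i_a=\dim y_a^{k_a}$. We put $\inv\gamma=\inv(i)$.

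We call the pair $x\subset z$ \emph{split} if $t=0$ on $Z$, that is, if $x^k\subset z^k\subset x^{k-1}$ for all $k$. This holds exactly when $x$ and $z$ lie in a common sector and $\lambda(z)-\lambda(x)=\sum_{i\in J}\varepsilon_i$ for some $J$. In this case $m\le N$, with equality only when $z$ is the shift of $x$ by one. Moreover $\inv\gamma=\#\{a<b\mid k_a<k_b\}$. For a split pair we put
\[
\omega_{zx}=\sum_\gamma(-q)^{\inv\gamma}\gamma,
\]
where the paths $\gamma$ from $x$ to $z$ are taken to be orthonormal.

Let $V$ act on $\Hilb(\Omega)$ as in Proposition \ref{prop:typeA}. Then $V^{\tensor m}\tensor x$ has the paths of length $m$ from $x$ as a basis, with the rightmost factor giving the first step. Let $e$ act on the paths of length two from $x$ to $z$ as $q^{-1}\omega_{zx}\omega_{zx}^*$ if the pair is split, and as $0$ otherwise. Let $\eta$ act at $x$ as $n_N^{-1/2}\omega_{x'x}$, where $x'\supset x$ is the shift of $x$ by one.

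\begin{lemm}\label{lemm:relations}
These operators satisfy \eqref{eq:hecke} and \eqref{eq:det}. On the paths of length $m$ from $x$ to $z$, the range of $A_m$ is $\C\omega_{zx}$ if the pair is split, and $0$ otherwise. In the split case $\|\omega_{zx}\|^2=n_m$.
\end{lemm}
\begin{proof}
Let $e_a$ denote the operator which changes $y_a$. First suppose that $x\subset z$ is split, so that paths are graded full flags in $Z$. Let $U$ be the group of all $g\in GL(Z)$ with $(g-1)Z^k\subset\bigoplus_{l>k}Z^l$ for all $k$. Every $U$-orbit of full or partial flags contains exactly one graded flag, and the orbit of $\gamma$ has $p^{\inv\gamma}$ elements. Hence $\gamma\mapsto(-q)^{-\inv\gamma}1_{U\gamma}$ is a unitary onto the $U$-invariant functions on the full flags of $Z$. It sends $\omega_{zx}$ to the constant function $1$, which gives the norm. It sends the range of $e_a$ onto the invariant functions which do not depend on the $a$-th member of the flag. So $qe_a-1$ is the usual generator of the Hecke algebra of the flag variety (\cite{Iw}). This proves \eqref{eq:hecke}. The range of $A_m$ is the intersection of the ranges of the $e_a$, which consists of the constants.

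Next we check the cubic relation when $m=3$ and $t\ne0$ on $Z$. If $t^2\ne0$, then $e_1=e_2=0$. Otherwise $Z$ has a homogeneous basis $u,tu,u'$ with $tu'=0$, of degrees $k,k-1,l$ say. A path is given by a line $L$ and a plane $\Pi$ in $Z$. The operator $e_1$ has rank one and is supported on the paths with $\Pi=\ker t$. The operator $e_2$ has rank one and is supported on the paths with $L=tZ$. There is one path $\gamma$ with both properties, and its steps have degrees $k-1,l,k$. Thus
\[
\langle\gamma,e_1\gamma\rangle=\begin{cases}q&(l\ge k),\\q^{-1}&(l<k),\end{cases}\qquad
\langle\gamma,e_2\gamma\rangle=\begin{cases}q^{-1}&(l\ge k),\\q&(l<k).\end{cases}
\]
The product is $1$, so $e_1e_2e_1=e_1$ and $e_2e_1e_2=e_2$.

Now let $m$ be arbitrary, let $t\ne0$ on $Z$, and let $\zeta$ be in the range of $A_m$. Given a path $(y_j)$, choose $a<b$ with $b-a$ minimal such that $t\ne0$ on $y_b/y_a$. Then $y_a\subset y_{b-1}$ is split, and $t(y_b/y_a)$ is a graded line in $y_{b-1}/y_a$. Change the path between $y_a$ and $y_{b-1}$ so that $y_{b-2}/y_a$ does not contain this line. By the split case, this multiplies its coefficient in $\zeta$ by a nonzero number. The new pair $y_{b-2}\subset y_b$ is not split, so the new coefficient is $0$. Hence $\zeta=0$.

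This proves the first three relations of \eqref{eq:det}. For the last one, take a step $x\subset y$ with index $i$. The operator $(1\tensor\eta^*)(\eta\tensor1)$ multiplies it by
\[
\frac1{n_N}\sum_\gamma(-q)^{\inv\gamma+i-1}(-q)^{\inv\gamma+N-i}=(-q)^{N-1}\frac{n_{N-1}}{n_N},
\]
where $\gamma$ runs over the paths from $y$ to the shift $x'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:typeA}]
We first treat $\mathfrak{sl}_N$. The morphisms $e$, $\eta$ and $\Lambda^m\to V^{\tensor m}$ are composites of elementary morphisms and their adjoints. So (i) follows from Lemma \ref{lemm:presentation}.

By Lemmas \ref{lemm:presentation} and \ref{lemm:relations}, the tensor powers of $V$ act on $\Hilb(\Omega)$. The action extends to all modules by taking sums and summands. We identify the $(z,x)$-component of the action of $\Lambda^m$ with $(\Lambda^m)_{zx}$ by $\omega_{zx}\mapsto\omega_J$. Then the inclusion $\Lambda^m\to V^{\tensor m}$ acts by its weight components. Comparing the coefficients of one path, we see that the same holds for the inclusion $\Lambda^{a+b}\to\Lambda^a\tensor\Lambda^b$ when $a+b\le N$. Up to scalars, the remaining elementary morphisms between irreducible modules are the composites
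\[
\Lambda^{a+b-N}\longrightarrow\Lambda^{a+b-N}\tensor\Lambda^{N-b}\tensor\Lambda^b\longrightarrow\Lambda^a\tensor\Lambda^b\qquad(a+b>N)
\]
of one such inclusion and the adjoint of another. The $(z,y,x)$-component of this composite involves only the intermediate sequence $x,y,x,z$. It is therefore a product of two weight components, and the same product gives the weight component of the composite. This proves (ii).

For general $S$, let $\mathfrak d$ be the derived algebra of the Levi subalgebra and let $P'$ be its weight lattice. Exterior tensor products of the categories above give an action of the $U_q(\mathfrak d)$-modules on $\Hilb(\Omega')$, where $\Omega'$ is the product of the cones of the simple factors. The part of $\Omega_S$ over one $S$-residue is the fibre product of $\Omega'$ and $P/Q_S$ over $P'/Q_S$. An object of $\cC_S$ is a $U_q(\mathfrak d)$-module with a $P/Q_S$-grading refining its $P'/Q_S$-grading. We let a homogeneous object act on the first coordinate through $U_q(\mathfrak d)$ and translate the second by its degree. This gives (ii).

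Every irreducible minuscule module is a tensor product of a one-dimensional module and of modules on which only one simple factor acts nontrivially. These factorizations are composites of elementary morphisms and their adjoints. So are the flips which involve a one-dimensional module or two different factors. This reduces (i) to the case of $\mathfrak{sl}_N$.
\end{proof}

We define an additive function on $\cM_S$ by $d(x)=p^{-(\rho,\lambda(x))}$ for $x\in\Omega_S$.

\begin{lemm}\label{lemm:dimension}
If $S$ is of type $A$, then $d(V\tensor x)=d(V)d(x)$ for all $V\in\cC_S$.
\end{lemm}
\begin{proof}
We may assume that $V$ is irreducible and minuscule. Put $\lambda=\lambda(x)$ and let $\nu$ be a weight of $V$. Then $\lambda+\nu$ is $S$-dominant exactly when $\nu$ is $S_\lambda$-dominant. The points of weight $\lambda+\nu$ in a common sector with $x$ correspond to the $(S_\lambda\cap S_\nu)$-residues in one $S_\lambda$-residue. By the Bruhat decomposition their number is $\sum_{\nu'}p^{(\rho,\nu-\nu')}$, where $\nu'$ runs over the $W_{S_\lambda}$-orbit of $\nu$. Summing over these orbits gives the formula.
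\end{proof}

\section{Eisenstein functors}\label{sect:eis}

\subsection{Extension from infinity}
Let $S\subsetneq S'$ be of type $A$. The \emph{depth} of $x\in\Omega_S$ is the minimum of $(\lambda(x),\alpha)$ over $\alpha\in S'\setminus S$. Tensoring with a fixed module changes depths by a bounded amount. We say that a statement about $X\in\cM_S$ holds \emph{eventually} if it holds whenever all simple summands of $X$ have sufficiently large depth. The bound may depend on the objects and morphisms of $\cC_{S'}$ which occur in the statement.

Define $\iota\colon\cM_S\to\cM_{S'}$ by $\iota[c,\lambda]_S=[c,\lambda]_{S'}$ in positive depth, and by $0$ on the other simple objects. It is injective on the points of positive depth. Let $V=V_m\tensor\dots\tensor V_1$ be a product of minuscule modules in $\cC_{S'}$. If $x$ has depth greater than $m$, Proposition \ref{prop:typeA} (ii) describes $\iota(V\tensor x)$ and $V\tensor\iota(x)$ by the same direct sum. This identification eventually commutes with each elementary morphism. By Proposition \ref{prop:typeA} (i), it eventually commutes with each morphism between such products. Taking sums and summands, we obtain eventually defined unitaries
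\[
\varphi_{V,X}\colon\iota(V\tensor X)\longrightarrow V\tensor\iota(X)\qquad(V\in\cC_{S'}),
\]
which eventually satisfy the axioms of a module functor.

\begin{prop}\label{prop:extension}
The following statements hold.
\begin{enumerate}
\item Let $I,I'\colon\cM_S\to\cM_{S'}$ be $\cC_{S'}$-module functors. Suppose that $\theta\colon I\to I'$ is eventually defined and is eventually a module transformation. Then there is a unique module transformation which eventually equals $\theta$.
\item There is a unitary $\cC_{S'}$-module functor $I_{S'S}\colon\cM_S\to\cM_{S'}$ which eventually equals $(\iota,\varphi)$.
\end{enumerate}
\end{prop}

For the proof we express each object in terms of deeper ones. Put $\xi=\sum_{\alpha\in S'\setminus S}\varpi_\alpha$. Then $\tau=\C_\xi\tensor-$ is an autoequivalence of $\cM_S$ which raises the depth by one. Let $L\in\cC_{S'}$ be irreducible with lowest weight $-\xi$ and lowest weight unit vector $w$. Pairing with $w$ gives a morphism $\pi\colon L\tensor\C_\xi\to\C$ in $\cC_S$. Let $L_2\subset L\tensor L$ be the submodule generated by $w\tensor w$, and let $\kappa$ be the projection onto its orthogonal complement.

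\begin{lemm}\label{lemm:plucker}
The following sequence in $\cC_S$ is exact:
\[
L\tensor L\tensor\C_\xi\tensor\C_\xi\xrightarrow{(1\tensor\pi\tensor1)(\kappa\tensor1)}L\tensor\C_\xi\xrightarrow{\ \pi\ }\C\longrightarrow0.
\]
\end{lemm}
\begin{proof}
The orthogonal complement of the image of the first map is $Y=\{v\in L\mid v\tensor w\in L_2\}$, and we must show that $Y=\C w$. The space $Y$ contains $w$, is graded by weights, and is stable under $F_\alpha$ for $\alpha\in S'$. If $Y\ne\C w$, it therefore contains a nonzero vector $E_\alpha w$. But $L_2[-2\xi+\alpha]$ is spanned by $E_\alpha w\tensor K_\alpha w+w\tensor E_\alpha w$, which is not proportional to $E_\alpha w\tensor w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extension}]
By an \emph{exact pair} we mean a linear functor $I\colon\cM_S\to\cM_{S'}$ with natural maps $a_X\colon L\tensor I(\tau X)\to I(X)$ such that
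\begin{equation}\label{eq:pair}
L\tensor L\tensor I(\tau^2X)\xrightarrow{(1\tensor a_{\tau X})(\kappa\tensor1)}L\tensor I(\tau X)\xrightarrow{a_X}I(X)\longrightarrow0
\end{equation}
is exact for all $X$. A morphism of pairs is a natural transformation which commutes with $a$. Descending induction on the depth and the universal property of cokernels give the following fact.
\begin{itemize}
\item[($*$)] An eventually defined morphism between exact pairs eventually equals a unique morphism of pairs.
\end{itemize}

One of the two standard braidings of $\cC_{S'}$, say $b_V\colon L\tensor V\to V\tensor L$, has the property that its non-diagonal terms strictly raise the weight in $L$. These terms are killed by pairing with $w$. Hence
\begin{equation}\label{eq:braiding}
(1_V\tensor\pi)(b_V\tensor1)(1_L\tensor s_V)=\pi\tensor1_V,
\end{equation}
where $s_V\colon\C_\xi\tensor V\to V\tensor\C_\xi$ is the flip composed with $K_\xi^{\pm1}$ on $V$, with a fixed sign. The maps $s_V$ are isomorphisms in $\cC_S$. They are natural in $V$ and compatible with tensor products.

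An exact pair $(I,a)$ and a module $V\in\cC_{S'}$ give two new pairs:
\begin{align*}
&X\longmapsto I(V\tensor X)&&\text{with}\quad a_{V\tensor X}\bigl(1\tensor I(s_V^{-1}\tensor1)\bigr),\\
&X\longmapsto V\tensor I(X)&&\text{with}\quad(1\tensor a_X)(b_V\tensor1).
\end{align*}
The sequence of the first pair is isomorphic to \eqref{eq:pair} at $V\tensor X$. The sequence of the second is isomorphic to $V$ tensored with \eqref{eq:pair}, since the braiding commutes with $\kappa$. So both pairs are exact. Both constructions are functorial in $V$ and in $(I,a)$, and compatible with tensor products in $V$.

Let $(I,\varphi)$ be a module functor. By Lemma \ref{lemm:plucker} and semisimplicity, it becomes an exact pair with $a_X=I(\pi\tensor1)\varphi_{L,\tau X}^{-1}$. By \eqref{eq:braiding}, $\varphi_V$ is then a morphism between the two pairs above. Module transformations are morphisms of pairs. All these statements hold eventually for data which satisfy the axioms eventually.

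(i) By ($*$), $\theta$ extends uniquely to a morphism of pairs. The two sides of $\varphi'_{V,X}\theta_{V\tensor X}=(1\tensor\theta_X)\varphi_{V,X}$ are morphisms of exact pairs which agree eventually. They are equal by ($*$).

(ii) The functor $\iota$ is eventually an exact pair. Keep it in large depth. In smaller depth, define $I(X)$ and $a_X$ for simple $X$ as the cokernel in \eqref{eq:pair}, by descending induction. This gives an exact pair, and we may take $I$ to be a $*$-functor. By ($*$), each $\varphi_V$ extends to an isomorphism of pairs $I(V\tensor-)\to V\tensor I(-)$. Naturality in $V$ and the module identity are equalities between morphisms of exact pairs. They hold eventually, and hence everywhere. So $(I,\varphi)$ is a module functor.

It remains to make $\varphi$ unitary. The maps $(\varphi^*)^{-1}$ form a second module structure on $I$, which eventually equals $\varphi$. By (i) there is a natural endomorphism $h$ of $I$, eventually equal to $1$, with
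\[
h_{V\tensor X}=\varphi_{V,X}^*(1\tensor h_X)\varphi_{V,X}.
\]
Every simple object $Y$ embeds isometrically in $L^{\tensor n}\tensor\tau^nY$. Taking $n$ large, we see that $h_Y$ is positive and invertible. Then $(1\tensor h_X^{1/2})\varphi_{V,X}h_{V\tensor X}^{-1/2}$ is the required unitary structure.
\end{proof}

We call $I_{S'S}$ the \emph{Eisenstein functor}. We put $I_{SS}=\mathrm{id}$ and $I_S=I_{S\emptyset}$.

\begin{coro}\label{coro:coherence}
For $S\subset S'\subset S''$ of type $A$ there are unitary $\cC_{S''}$-module isomorphisms $I_{S''S'}I_{S'S}\to I_{S''S}$. They satisfy the associativity condition for chains of four subsets.
\end{coro}
\begin{proof}
We may assume that $S\ne S''$. A point of large depth for $S\subset S''$ has large depth for $S\subset S'$, and its image has large depth for $S'\subset S''$. So the two module functors are eventually equal. Proposition \ref{prop:extension} (i) gives a unique module transformation $\theta$ between them which is eventually the identity. The same uniqueness gives $\theta^*\theta=1$, $\theta\theta^*=1$ and associativity.
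\end{proof}

\subsection{Images of simple objects}
The simple objects of $\cM_\emptyset$ are the pairs $(c,\lambda)\in\Fl\times P$.

\begin{prop}\label{prop:images}
Let $S$ be of type $A$ and let $\alpha\in\Delta$.
\begin{enumerate}
\item We have $d(I_S(c,\lambda))=p^{-(\rho,\lambda)}$ for all $\lambda\in P$.
\item If $\lambda$ is $S$-dominant, then $I_S(c,\lambda)\cong[c,\lambda]_S$.
\item If $(\lambda,\alpha)=-m<0$, then $I_{\{\alpha\}}(c,\lambda)$ is a direct sum of objects $I_{\{\alpha\}}(c',\lambda+k\alpha)$ with $0<k\le m$. For $m=1$ it is the sum over the $p$ chambers $c'\ne c$ in the $\alpha$-panel of $c$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $S\neq\emptyset$. Put $\xi=\sum_{\beta\in S}\varpi_\beta$.

(i) Let $\delta(\lambda)$ be the difference of the two sides, and extend $\delta$ linearly to $\Z[P]$. Lemma \ref{lemm:dimension} gives $\delta(fg)=d(f)\delta(g)$ for $f\in\Z[P]^{W_S}$. The element $e^\xi$ is a root of $\prod_{w\in W_S}(t-e^{w\xi})$, whose coefficients are $W_S$-invariant. Hence $n\mapsto\delta(\lambda+n\xi)$ satisfies a linear recurrence with nonzero constant term. It vanishes for large $n$, so it vanishes identically.

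(ii) Take $n$ so large that $I_S(c,\lambda+n\xi)=[c,\lambda+n\xi]_S$. Let $U$ be the tensor product of the irreducible minuscule modules with lowest weights $-\varpi_\beta$, $\beta\in S$, each taken $n$ times. Following these lowest weights inside the sector of $c$, we see that $[c,\lambda]_S$ is a summand of
\[
U\tensor[c,\lambda+n\xi]_S\cong\bigoplus_\nu U[\nu]\tensor I_S(c,\lambda+n\xi+\nu).
\]
By (i), the objects $I_S(c,\lambda+n\xi+\nu)$ with $\nu\ne-n\xi$ have smaller $d$ than $[c,\lambda]_S$. So $[c,\lambda]_S$ is a summand of $I_S(c,\lambda)$, and these two objects have the same $d$.

(iii) Let $V\in\cC_{\{\alpha\}}$ be the irreducible module with weights $-\varpi_\alpha$ and $\alpha-\varpi_\alpha$. By (ii), $I_{\{\alpha\}}(c,\lambda)$ is a summand of $V^{\tensor m}\tensor[c,\lambda+m\varpi_\alpha]_{\{\alpha\}}$. The simple summands of this object have $\{\alpha\}$-dominant weights $\lambda+k\alpha$ with $0\le k\le m$, and dominance excludes $k=0$. Now apply (ii) again. For $m=1$ the tensor product is the sum of $[c',\lambda+\alpha]_{\{\alpha\}}$ over the whole panel. It is also $I_{\{\alpha\}}(c,\lambda)\oplus I_{\{\alpha\}}(c,\lambda+\alpha)$, which gives the last statement.
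\end{proof}

\section{Gluing along Levi subalgebras}\label{sect:glue}

\subsection{The colimit}
For $\abs S\le3$, let $\cB_S$ be the C*-category with the same objects as $\cM_\emptyset$ and with
\[
\cB_S(X,Y)=\Hom_{\cM_S}(I_SX,I_SY).
\]
A module $V\in\cC$ acts on its objects as in $\cM_\emptyset$, and on its morphisms by $f\mapsto\varphi_{V,Y}^{-1}(1\tensor f)\varphi_{V,X}$. For $S\subset S'$, the functor $I_{S'S}$ and the isomorphism $I_{S'S}I_S\cong I_{S'}$ define a $*$-functor $\cB_S\to\cB_{S'}$ which is the identity on objects. By Corollary \ref{coro:coherence}, these functors compose strictly and commute strictly with $V\tensor-$.

\begin{defn}
Let $\cM$ be the colimit of the $\cB_S$ over $\abs S\le3$. That is, $\cM$ is the linear $*$-category with the objects of $\cM_\emptyset$ which is generated by the morphisms of all $\cB_S$. The relations are those which hold in each $\cB_S$, together with the identifications along the functors $\cB_S\to\cB_{S'}$.
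\end{defn}

Each $V\tensor-$ induces a $*$-endofunctor of $\cM$. The constraints of $\cM_\emptyset$, and the maps $f\tensor1_X$ for morphisms $f$ of $\cC$, are natural for each $\cB_S$. Hence they are natural for $\cM$. The axioms of an action hold because they hold in $\cM_\emptyset$. So $\cC$ acts on $\cM$, and the canonical functor $\cM_\emptyset\to\cM$ commutes with the action. It remains to determine $\cM$ as a category.

\subsection{Normal forms}
We order the pairs $\sigma=(c,\lambda)\in\Fl\times P$ lexicographically by
\[
\bigl((\lambda,\lambda),\,-(\rho,\lambda),\,\ell(c)\bigr),
\]
breaking ties arbitrarily. Each pair has finitely many predecessors. Put
\[
D(\sigma)=\{\alpha\in\Delta\mid(\lambda,\alpha)<0\}\cup\{\alpha\in\Delta_\lambda\mid\alpha\text{ is a descent of }c\}.
\]
We call $\sigma$ \emph{$S$-normal} if $D(\sigma)\cap S=\emptyset$, and \emph{normal} if $D(\sigma)=\emptyset$. By Subsection \ref{subsec:cones}, each point of $\Omega_S$ has exactly one $S$-normal representative.

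\begin{lemm}\label{lemm:triangular}
Let $\abs S\le3$.
\begin{enumerate}
\item If $\sigma$ is not $S$-normal, then in $\cB_S$ it is an orthogonal direct sum of objects $\sigma'<\sigma$.
\item If $\sigma$ is $S$-normal, then $\cB_S(\sigma,\sigma)=\C$, and $\cB_S(\sigma,\sigma')=0$ for $\sigma'<\sigma$.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) It suffices to treat $S=\{\alpha\}$ with $\alpha\in D(\sigma)$. If $(\lambda,\alpha)=0$, Proposition \ref{prop:images} (ii) allows us to replace $c$ by a chamber with smaller $\ell$. If $(\lambda,\alpha)=-m<0$, we use Proposition \ref{prop:images} (iii). For $0<k\le m$ the weight $\lambda+k\alpha$ is not longer than $\lambda$, and it pairs with $\rho$ to a larger number.

(ii) By Proposition \ref{prop:images} (ii), $I_S$ sends the $S$-normal pairs to distinct simple objects. By (i) and induction, each $\sigma'$ is a direct sum of $S$-normal pairs which are at most $\sigma'$.
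\end{proof}

\begin{prop}\label{prop:diamond}
The $*$-category $\cM$ is a semisimple C*-category. The normal pairs form a complete set of pairwise non-isomorphic simple objects.
\end{prop}

We deduce this from the following lemma. Its first part is where rank three is needed.

\begin{lemm}\label{lemm:functors}
The following statements hold.
\begin{enumerate}
\item Given finite dimensional Hilbert spaces $H_\sigma$ for the normal pairs, there is a $*$-functor $H$ from $\cM$ to Hilbert spaces with $H(\sigma)=H_\sigma$ for normal $\sigma$.
\item Let $H,H'$ be linear functors from $\cM$ to vector spaces. Any family of linear maps $H(\sigma)\to H'(\sigma)$ for the normal pairs extends to a natural transformation.
\end{enumerate}
\end{lemm}
\begin{proof}
By additivity it suffices to work on the objects $\sigma\in\Fl\times P$, and we use induction on $\sigma$. Let $\cP$ be the set of all $S$ with $\abs S\le3$ and $S\cap D(\sigma)\ne\emptyset$, ordered by inclusion.

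(i) Suppose that compatible $*$-functors are defined on the full subcategories of the $\cB_S$ with objects $\sigma'<\sigma$. If $S\notin\cP$, then by Lemma \ref{lemm:triangular} (ii) the only new morphisms in $\cB_S$ are the scalars at $\sigma$. Such an $S$ imposes no condition on $H(\sigma)$. In particular, if $\sigma$ is normal we may put $H(\sigma)=H_\sigma$.

Let $\sigma$ not be normal. For $S\in\cP$, Lemma \ref{lemm:triangular} (i) shows that the functor for $\cB_S$ extends to $\sigma$, uniquely up to a unique unitary. Let $H^S$ be its value at $\sigma$. For $S\subset S'$ in $\cP$, restricting the extension for $S'$ to $\cB_S$ gives a unitary $u_{S',S}\colon H^S\to H^{S'}$. By uniqueness $u_{S'',S'}u_{S',S}=u_{S'',S}$. To complete the step we need unitaries $v_S$ from $H^S$ to one fixed space, such that
\begin{equation}\label{eq:trivialization}
v_{S'}u_{S',S}=v_S.
\end{equation}

Fix $\alpha\in D(\sigma)$ and write $S^+=S\cup\{\alpha\}$. If $\abs{S^+}\le3$, put
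\[
v_S=u_{S^+,\{\alpha\}}^{-1}u_{S^+,S}\colon H^S\longrightarrow H^{\{\alpha\}}.
\]
Then \eqref{eq:trivialization} holds for any two such subsets. The remaining $S'\in\cP$ have three elements, so they are maximal in $\cP$. Moreover $v_S$ is already defined for all $S\subsetneq S'$ in $\cP$. The unitary $v_Su_{S',S}^{-1}$ is the same for two such $S$ if one contains the other. These $S$ form a connected poset, since each contains some $\beta\in D(\sigma)$, and two such singletons $\{\beta\},\{\beta'\}$ lie in $\{\beta,\beta'\}\subsetneq S'$. So $v_Su_{S',S}^{-1}$ does not depend on $S$, and we take it as $v_{S'}$.

(ii) Suppose that the transformation is defined on the objects $\sigma'<\sigma$ and is natural there for every $\cB_S$. As before, the subsets $S\notin\cP$ impose no condition at $\sigma$. Each $S\in\cP$ determines a unique extension to $\sigma$ which is natural for $\cB_S$. These extensions agree for $S\subset S'$, and $\cP$ is empty or connected. The resulting transformation is natural for all generators of $\cM$.
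\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diamond}]
By Lemma \ref{lemm:triangular} (i) and induction, every object of $\cM$ is an orthogonal direct sum of normal pairs. Fix a normal $\sigma$. By Lemma \ref{lemm:functors} (i) there is a functor $H$ with $H(\sigma)=\C$ which vanishes on the other normal pairs. In particular $1_\sigma\ne0$ in $\cM$. By Lemma \ref{lemm:functors} (ii) there is a natural transformation $H\to\Hom_\cM(\sigma,-)$ which sends $1\in H(\sigma)$ to $1_\sigma$. It is surjective, because its image is a subfunctor containing $1_\sigma$. Hence $\End_\cM(\sigma)=\C$, and $\Hom_\cM(\sigma,\sigma')=0$ for every other normal $\sigma'$.
\end{proof}

\subsection{The main theorem}
We can now state the result of the construction.

\begin{thrm}\label{thrm:main}
Let $\g$ be a simply laced simple Lie algebra with exponents $a_1,\dots,a_r$, and let $q^2=p$ be a prime power. There are a connected unitary $\Rep K_q$-module category $\cM$ and unitary module functors $\Phi_c\colon\Rep T\to\cM$, one for each chamber $c\in\Fl$, with the following properties.
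\begin{enumerate}
\item The map $[c,\lambda]_\Delta\mapsto\Phi_c(\C_\lambda)$ is a bijection from the cone $\Omega_\Delta$ onto $\Irr\cM$.
\item The category $\cM$ has finite covolume, with $d(\Phi_c(\C_\lambda))=p^{-(\rho,\lambda)}$ and
\[
\sum_{X\in\Irr\cM}d(X)^2=\abs{P/Q}\prod_{i=1}^r\frac1{1-p^{-a_i}}.
\]
\end{enumerate}
\end{thrm}
\begin{proof}
Let $\cM$ be the colimit above, and let $\Phi_c$ be the restriction of $\cM_\emptyset\to\cM$ to the copy of $\Rep T$ indexed by $c$. For dominant $\lambda$, Proposition \ref{prop:images} (ii) gives $(c,\lambda)\cong(c',\lambda)$ when $c$ and $c'$ lie in one $\alpha$-panel with $\alpha\in\Delta_\lambda$. Residues are connected by panels, so the map in (i) is well defined. It is bijective by Proposition \ref{prop:diamond}. All pairs $(c,0)$ give the same simple object $o$, and $(c,\lambda)$ is a summand of $V_\lambda\tensor o$. So $\cM$ is connected.

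Define $d$ on the simple objects by the stated formula. By Proposition \ref{prop:images} (i), the decompositions in Lemma \ref{lemm:triangular} (i) preserve the sum of the numbers $p^{-(\rho,\lambda)}$. By induction the formula therefore holds for all $\lambda\in P$. Since
\[
V\tensor(c,\lambda)=\bigoplus_\nu V[\nu]\tensor(c,\lambda+\nu),
\]
we obtain $d(V\tensor X)=\dim_q(V)d(X)$.

Let $W^\lambda$ be the set of shortest representatives of $W/W_{\Delta_\lambda}$, and let $l$ be the length function. Counting $\Delta_\lambda$-residues gives
\[
\sum_Xd(X)^2=\sum_{\lambda\in P^+}\sum_{w\in W^\lambda}p^{\,l(w)-(2\rho,\lambda)},
\]
which converges. This is the value at $1/p$ of the length generating function of the extended affine Weyl group modulo $W$. By Bott's formula (\cite{Bt}), that function is $\abs{P/Q}\prod_i(1-t^{a_i})^{-1}$.
\end{proof}

By Lemma \ref{lemm:covolume}, the category $\cM$ carries a module trace and is not induced from any proper Levi subalgebra.

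\begin{rema}
The construction needs Proposition \ref{prop:typeA} only for $\mathfrak{sl}_2$, $\mathfrak{sl}_3$, $\mathfrak{sl}_4$ and their products. To treat the other Lie types in this way, one would need analogous categories in types $B_2$, $B_3$, $C_3$ and $G_2$. We have not constructed them.
\end{rema}

\section{Spectral multiplicities}\label{sect:mult}

For $f\in\Z[P]$, let $\langle f\rangle_t$ be the coefficient of $e^0$ in
\[
f\prod_{\beta\in R^+}\frac{1-e^\beta}{1-te^\beta},
\]
where the fractions are expanded in nonnegative powers of $e^\beta$. By the Weyl character formula, $m_\lambda(t)=\langle\ch V_\lambda\rangle_t$ is Lusztig's analogue of the zero weight multiplicity (\cite{Lu}). It is the generating polynomial of Kostant's generalized exponents (\cite{Ko,He}). In particular it has nonnegative coefficients and $m_\lambda(1)=\dim V_\lambda[0]$. For $\lambda\in P^+\cap Q$ it is monic of degree $(\rho,\lambda)$.

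\begin{thrm}\label{thrm:mult}
Let $o\in\cM$ be the apex. Then $\dim\Hom(o,V_\lambda\tensor o)=m_\lambda(p)$ for all $\lambda\in P^+$.
\end{thrm}
\begin{proof}
Define a linear functional on $\Z[P]$ by
\[
\mu(e^\lambda)=\frac1{\abs\Fl}\sum_{c\in\Fl}\dim\Hom_\cM(o,(c,\lambda)).
\]
Since $o\cong(c,0)$ for every $c$, we have $\mu(\ch V)=\dim\Hom(o,V\tensor o)$. We claim that
\begin{align}
&\mu(e^\lambda)=\delta_{\lambda,0}&&(\lambda\in P^+),\label{eq:initial}\\
&\mu\bigl(fe^{-\rho}(1-pe^\alpha)\bigr)=0&&(\alpha\in\Delta,\ f\in\Z[P]^{s_\alpha}).\label{eq:straightening}
\end{align}
The first identity follows from Theorem \ref{thrm:main} (i). For the second, the case $m=1$ of Proposition \ref{prop:images} (iii) gives an isomorphism
\[
\bigoplus_cI_{\{\alpha\}}(c,-\rho)\cong\bigoplus_cI_{\{\alpha\}}(c,\alpha-\rho)^{\oplus p}.
\]
Tensor it with $U\in\cC_{\{\alpha\}}$. Since $I_{\{\alpha\}}$ is a $\cC_{\{\alpha\}}$-module functor, we obtain an isomorphism in $\cB_{\{\alpha\}}$, and hence in $\cM$. This gives \eqref{eq:straightening} for $f=\ch U$, and such characters span $\Z[P]^{s_\alpha}$.

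These identities determine $\mu$. Indeed, let $(\lambda,\alpha)=-m<0$, and take for $f$ the sum over the $s_\alpha$-orbit of $e^{\lambda+\rho}$. Then \eqref{eq:straightening} expresses $\mu(e^\lambda)$ through $\mu(e^{\lambda+k\alpha})$ with $0<k\le m$. These weights are earlier in the order of Section \ref{sect:glue}.

The functional $\langle\,\cdot\,\rangle_p$ satisfies \eqref{eq:initial}, because the negative of a nonzero dominant weight is not a sum of positive roots. It also satisfies \eqref{eq:straightening}. Indeed, $s_\alpha$ changes the sign of $e^{-\rho}\prod_\beta(1-e^\beta)$ and fixes $f\prod_{\beta\ne\alpha}(1-pe^\beta)^{-1}$. Hence $\mu=\langle\,\cdot\,\rangle_p$.
\end{proof}

The symmetries of the building survive the gluing.

\begin{prop}\label{prop:symmetry}
The group $G(\F_p)$ acts on $\cM$ by unitary module automorphisms, inducing its natural action on $\Omega_\Delta$.
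\end{prop}
\begin{proof}
The group permutes $\Omega_S$ and preserves the data in Proposition \ref{prop:typeA} (ii). By part (i) of that proposition, it acts on $\cM_S$ by unitary module functors, and these commute with $\iota$. Proposition \ref{prop:extension} (i) gives unique unitary module isomorphisms $gI_{S'S}\cong I_{S'S}g$ which are eventually the identity. By uniqueness they are compatible with products in the group and with the isomorphisms of Corollary \ref{coro:coherence}. So the group acts strictly on the diagram $(\cB_S)$, commuting with $\cC$, and hence it acts on the colimit.
\end{proof}

We end by translating these results into a statement on ergodic actions. The duality theorem of \cite{DY1,Ne} attaches to a connected $\Rep K_q$-module category and a simple object $o$ a unital C*-algebra with an ergodic action of $K_q$. Its multiplicity spaces are the spaces $\Hom(o,V_\lambda\tensor o)$. Unitary module automorphisms which fix the class of $o$ induce equivariant automorphisms of the algebra.

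\begin{coro}\label{coro:action}
Let $K$ be a simply connected compact simple Lie group of type $A$, $D$ or $E$, and let $q^2=p$ be a prime power. There is an ergodic action of $K_q$ on a unital C*-algebra in which $V_\lambda$ has multiplicity $m_\lambda(p)$. For every $\lambda\in P^+\cap Q$ we have
\[
\prod_{\beta\in R^+}\bigl(1-p^{-(\rho,\beta)}\bigr)\cdot\dim_qV_\lambda\ \le\ m_\lambda(p)\ \le\ \dim_qV_\lambda.
\]
The action of $G(\F_p)$ on $\cM$ induces an action on this algebra which commutes with $K_q$.
\end{coro}
\begin{proof}
Apply the duality theorem to $(\cM,o)$, and use Theorem \ref{thrm:mult} and Proposition \ref{prop:symmetry}. The upper bound is Boca's. The lower bound follows from $m_\lambda(p)\ge p^{(\rho,\lambda)}$ and the quantum dimension formula
\[
\dim_qV_\lambda=p^{(\rho,\lambda)}\prod_{\beta\in R^+}\frac{1-p^{-(\lambda+\rho,\beta)}}{1-p^{-(\rho,\beta)}}.\qedhere
\]
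\end{proof}

\begin{thebibliography}{BLM}

\bibitem[BLM]{BLM} A.~Beilinson, G.~Lusztig and R.~MacPherson, \emph{A geometric setting for the quantum deformation of $GL_n$}, Duke Math. J. \textbf{61} (1990).

\bibitem[Be]{Be} G.~Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978).

\bibitem[BDV]{BDV} J.~Bichon, A.~De Rijdt and S.~Vaes, \emph{Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups}, Comm. Math. Phys. \textbf{262} (2006).

\bibitem[Bo]{Bo} F.~Boca, \emph{Ergodic actions of compact matrix pseudogroups on C*-algebras}, Ast\'erisque \textbf{232} (1995).

\bibitem[Bt]{Bt} R.~Bott, \emph{An application of the Morse theory to the topology of Lie-groups}, Bull. Soc. Math. France \textbf{84} (1956).

\bibitem[DC]{DC} K.~De Commer, \emph{Representation theory of quantized enveloping algebras with interpolating real structure}, SIGMA \textbf{9} (2013).

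\bibitem[DY1]{DY1} K.~De Commer and M.~Yamashita, \emph{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces I}, Theory Appl. Categ. \textbf{28} (2013).

\bibitem[DY2]{DY2} K.~De Commer and M.~Yamashita, \emph{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces II}, J. Reine Angew. Math. \textbf{708} (2015).

\bibitem[Don]{Don} J.~Donin, \emph{$U_h(\g)$ invariant quantization of coadjoint orbits and vector bundles over them}, J. Geom. Phys. \textbf{38} (2001).

\bibitem[FKK]{FKK} B.~Fontaine, J.~Kamnitzer and G.~Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. \textbf{149} (2013).

\bibitem[He]{He} W.~Hesselink, \emph{Characters of the nullcone}, Math. Ann. \textbf{252} (1980).

\bibitem[Ho1]{Ho1} M.~Hoshino, \emph{Polynomial families of quantum semisimple coadjoint orbits via deformed quantum enveloping algebras}, arXiv preprint (2024).

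\bibitem[Ho2]{Ho2} M.~Hoshino, \emph{Semisimple module categories with fusion rules of the compact flag manifold type}, arXiv:2510.12057.

\bibitem[Iw]{Iw} N.~Iwahori, \emph{On the structure of a Hecke ring of a Chevalley group over a finite field}, J. Fac. Sci. Univ. Tokyo \textbf{10} (1964).

\bibitem[Ja]{Ja} F.~Jaeger, \emph{Strongly regular graphs and spin models for the Kauffman polynomial}, Geom. Dedicata \textbf{44} (1992).

\bibitem[Ji]{Ji} M.~Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986).

\bibitem[Jo]{Jo} C.~Jones, \emph{Triangle presentations and tilting modules for $\mathrm{SL}_{2k+1}$}, arXiv:2005.07172.

\bibitem[KW]{KW} D.~Kazhdan and H.~Wenzl, \emph{Reconstructing monoidal categories}, Adv. Soviet Math. \textbf{16} (1993).

\bibitem[Ki]{Ki} K.~Kitamura, \emph{Discrete quantum subgroups of complex semisimple quantum groups}, arXiv:2303.14656.

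\bibitem[Ko]{Ko} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963).

\bibitem[Ku]{Ku} G.~Kuperberg, \emph{Jaeger's Higman--Sims state model and the $B_2$ spider}, J. Algebra \textbf{195} (1997).

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque \textbf{101--102} (1983).

\bibitem[Mc]{Mc} E.~McGovern, \emph{Module categories for $A_n$ web categories from $\tilde A_{n-1}$-buildings}, arXiv:2211.01149.

\bibitem[Ne]{Ne} S.~Neshveyev, \emph{Duality theory for nonergodic actions}, M\"unster J. Math. \textbf{7} (2014).

\bibitem[Pi]{Pi} C.~Pinzari, \emph{The representation category of the Woronowicz quantum group $S_\mu U(d)$ as a braided tensor C*-category}, Internat. J. Math. \textbf{18} (2007).

\bibitem[Po]{Po} P.~Podle\'s, \emph{Quantum spheres}, Lett. Math. Phys. \textbf{14} (1987).

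\bibitem[RT]{RT} M.~Ronan and J.~Tits, \emph{Building buildings}, Math. Ann. \textbf{278} (1987).

\bibitem[So]{So} C.~Soul\'e, \emph{Chevalley groups over polynomial rings}, in Homological group theory, London Math. Soc. Lecture Note Ser. \textbf{36} (1979).

\bibitem[VY]{VY} C.~Voigt and R.~Yuncken, \emph{Complex semisimple quantum groups and representation theory}, Lecture Notes in Math. \textbf{2264}, Springer, 2020.

\end{thebibliography}

\end{document}
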